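\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thrm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\DeclareMathOperator\Adj{Adj}
\DeclareMathOperator\Des{Des}
\DeclareMathOperator\Asc{Asc}
\DeclareMathOperator\Fix{Fix}
\DeclareMathOperator\Cat{Cat}
\DeclareMathOperator\rk{rk}
\newcommand\RR{\mathbb{R}}
\newcommand\Sym[1]{\mathfrak{S}_{#1}}
\newcommand\CC{\mathcal{C}}

\title{The non-zero eigenvalues of Garside normal form matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36, 20F55, 05E05}

\begin{document}

\begin{abstract}
Garside normal forms in the braid monoid of a finite Coxeter group $W$ are counted by the powers of a matrix $\Adj_W$ of size $|W|$.
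We prove that $\Adj_W$ has as many non-zero eigenvalues as $W$ has conjugacy classes of parabolic subgroups, and we give a uniform formula for their product.
In type $A$ this establishes the non-vanishing assertion of a conjecture of Dehornoy; the simplicity assertion remains open.
We also bound from below the number of real eigenvalues in type $A$, and show that the non-zero spectrum of type $A_{m-1}$ is contained in that of type $D_{2m}$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(W,S)$ be a finite Coxeter system with length function $\ell$, and let $\Des(w)$ be the set of all $s\in S$ such that $\ell(ws)<\ell(w)$.
The Garside normal form identifies the positive braids of type $W$ with the finite sequences $(w_1,\dots,w_d)$ of non-trivial elements of $W$ in which $\Des(w_{i+1}^{-1})\subseteq\Des(w_i)$ holds for every $i<d$.
Such sequences are enumerated by the powers of the matrix $\Adj_W=(a_{u,v})_{u,v\in W}$ with entries
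\[
a_{u,v}=\begin{cases}1&\text{if $\Des(v^{-1})\subseteq\Des(u)$,}\\0&\text{otherwise.}\end{cases}
\]
Most eigenvalues of this matrix are zero, and only the others matter when $d$ is large.
We therefore write $P_W(x)$ for the characteristic polynomial of $\Adj_W$ with all its factors $x$ removed.
Roots are always counted with multiplicity.

For the symmetric group $\Sym n$, P.~Dehornoy \cite{Deh} reduced $\Adj_{\Sym n}$ to a matrix of size $p(n)$, the number of partitions of $n$.
He conjectured that its spectrum is obtained from the preceding one by adding $p(n)-p(n-1)$ simple non-zero eigenvalues.
This contains three assertions:

-- $(i)$ the spectra are nested;

-- $(ii)$ the new eigenvalues are non-zero, that is, $P_{\Sym n}$ has degree $p(n)$;

-- $(iii)$ the new eigenvalues are simple.

\noindent
Assertion $(i)$ was proved by F.~Hivert, J.-C.~Novelli and J.-Y.~Thibon \cite{HNT}, by means of a derivation of the algebra of free quasi-symmetric functions.
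L.~Foissy and J.~Fromentin \cite{FF} proved its analogue in type $B$, observed that it fails in type $D$, and computed $P_W$ for several groups of small rank.
For the dual braid monoid of type $A$, the determinant of the corresponding matrix was found by P.~Biane and P.~Dehornoy \cite{BD}.

Here we prove $(ii)$ and its extension to every finite Coxeter group, by computing the product of the non-zero eigenvalues.
The degree of $P_W$ is the number of conjugacy classes of parabolic subgroups of $W$, and the product of its roots is
\[
\prod_{J}\ r_J\prod_{i=1}^{|J|}\Big(1-\frac1{d_i(J)}\Big).
\]
In this formula $W_J$ runs over the standard parabolic subgroups up to conjugacy, the $d_i(J)$ are the degrees of $W_J$, and $r_J$ is the number of regions into which the reflecting hyperplanes cut the fixed space of $W_J$.

We do not prove $(iii)$.
What we obtain about the new eigenvalues in type $A$, besides their number and their product, is that at least $q(n)+q(n-1)$ of them are real for $n\geq3$, where $q(n)$ counts the self-conjugate partitions of $n$.
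We also find a divisibility between two different families: $P_{\Sym m}$ divides $P_{D_{2m}}$.

The tools behind the product formula are classical.
The passage from descent sets to permutation characters is due to L.~Solomon \cite{Sol}.
The triangular table of values of these characters is studied in \cite{BBHT} and \cite[Section 2.4]{GP}, and the restrictions of Coxeter arrangements in \cite{OS}.

Section 1 replaces $\Adj_W$ by an endomorphism of a space of characters.
Section 2 computes the determinant of this endomorphism.
Section 3 deals with type $A$, and Section 4 with the remaining types and the dual monoids.

\section{Normal sequences and parabolic characters}

\subsection{Parabolic subgroups}

We let $W$ act on its reflection representation $V$.
A \emph{flat} is an intersection of reflecting hyperplanes.
For $J\subseteq S$, we denote by $W_J$ the subgroup generated by $J$, by $X_J$ its fixed space, and by $N_J$ the setwise stabilizer of $X_J$.
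We use the following standard facts; see \cite[Sections 1.12, 1.15 and 3.9]{Hum} and \cite[Section 2.1]{GP}.

-- (F1) The faces of the reflection arrangement are the cones $gF_J$, where $F_J$ is the face of the fundamental chamber spanning $X_J$. They are in bijection with the pairs $(J,gW_J)$. The space $X_J$ has codimension $|J|$ and pointwise stabilizer $W_J$.

-- (F2) For $w\in W$, the fixed space $\Fix(w)$ is a flat, and every flat is of the form $gX_J$.

-- (F3) If $d_1(J),\dots,d_{|J|}(J)$ are the degrees of $W_J$, then $|W_J|=\prod_i d_i(J)$, and exactly $\prod_i(d_i(J)-1)$ elements $w$ satisfy $\Fix(w)=X_J$ (Shephard--Todd).

-- (F4) Each double coset in $W_J\backslash W/W_K$ contains exactly one element $w$ such that $\Des(w^{-1})\cap J$ and $\Des(w)\cap K$ are empty.

\begin{defi}
Two subsets $J,K$ of $S$ are \emph{equivalent} if $X_J$ and $X_K$ lie in the same $W$-orbit, that is, if $W_J$ and $W_K$ are conjugate.
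The set of equivalence classes is denoted by $\CC$.
The \emph{rank} $\rk C$ of a class $C$ is the common cardinality of its members.
The \emph{type} of $w\in W$ is the class of the subsets $J$ such that $\Fix(w)$ is in the orbit of $X_J$.
\end{defi}

\begin{defi}
For $J\subseteq S$, we denote by $r_J$ the number of faces spanning $X_J$.
These faces are the regions cut out in $X_J$ by the reflecting hyperplanes that do not contain it.
For $C\in\CC$ and any $J\in C$, we put
\[
\pi_C=r_J\prod_{i=1}^{|J|}\Big(1-\frac1{d_i(J)}\Big).
\]
\end{defi}

Our main result is the following one.

\begin{thrm}
\label{T:Main}
For every finite Coxeter group $W$, the polynomial $P_W$ has degree $|\CC|$, and the product of its roots is $\prod_{C\in\CC}\pi_C$.
\end{thrm}

\begin{exam}
In type $H_3$ there are six classes:
\[
\begin{array}{c|cccccc}
W_J&1&A_1&A_1\times A_1&A_2&I_2(5)&H_3\\
\hline
r_J&120&12&2&2&2&1\\
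\pi_C&120&6&1/2&2/3&4/5&3/8
\end{array}
\]
The product of the last row is $72$.
This agrees with the polynomial
\[
P_{H_3}(x)=(x-1)^2(x^4-42x^3+229x^2-244x+72)
\]
computed in \cite{FF}.
\end{exam}

\subsection{The reduced endomorphism}

Let $\varphi_J$ be the character of the action of $W$ on $W/W_J$.
It depends only on the class $C$ of $J$, so we also write it $\varphi_C$.
We denote by $R_W$ the real vector space spanned by these characters, with the usual scalar product $\langle\cdot,\cdot\rangle$.

\begin{defi}
For $K\subseteq S$, we put $\psi_K=\sum_{L\supseteq K}(-1)^{|L\setminus K|}\varphi_L$.
We define an endomorphism $\Phi_W$ of $R_W$ by
\[
\Phi_W(f)=\sum_{K\subseteq S}\langle f,\psi_K\rangle\,\varphi_K .
\]
\end{defi}

\begin{prop}
\label{P:Red}
The matrix $\Adj_W$ and the endomorphism $\Phi_W$ have the same non-zero eigenvalues, with the same multiplicities.
\end{prop}

\begin{proof}
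We use twice the fact that $AB$ and $BA$ have the same characteristic polynomial up to a power of $x$.

Put $\Asc(w)=S\setminus\Des(w)$, so that $a_{u,v}=1$ is equivalent to $\Asc(u)\subseteq\Asc(v^{-1})$.
Let $A_{u,J}$ be the indicator of $\Asc(u)=J$, and $B_{J,v}$ that of $J\subseteq\Asc(v^{-1})$.
Then $\Adj_W=AB$, while
\[
(BA)_{J,K}=\big|\{v\in W\mid J\subseteq\Asc(v^{-1}),\ \Asc(v)=K\}\big|.
\]
The number $\langle\varphi_J,\varphi_L\rangle$ counts the double cosets in $W_J\backslash W/W_L$.
By (F4) it is equal to $\sum_{K\supseteq L}(BA)_{J,K}$, and inclusion--exclusion gives $(BA)_{J,K}=\langle\varphi_J,\psi_K\rangle$.

Now let $(\varepsilon_J)$ be a basis of an auxiliary space indexed by the subsets of $S$.
Define linear maps by $A'(\varepsilon_J)=\varphi_J$ and $B'(f)=\sum_K\langle f,\psi_K\rangle\varepsilon_K$ for $f\in R_W$.
The matrix of $B'A'$ is the transpose of $BA$, and $A'B'$ is $\Phi_W$.
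\end{proof}

\section{The product formula}

It remains to compute the determinant of $\Phi_W$.
We start with the Gram matrix $G=(\langle\varphi_C,\varphi_D\rangle)_{C,D\in\CC}$.
In a product over $\CC$, the letter $J$ stands for any member of the class $C$.

\begin{lem}
\label{L:Marks}
The value $\varphi_C(w)$ depends only on the type $D$ of $w$.
Denoting it by $M_{C,D}$, we have $M_{C,C}=[N_J:W_J]$ for $J\in C$, and $M_{C,D}=0$ whenever $D\neq C$ and $\rk D\geq\rk C$.
In particular, $(\varphi_C)_{C\in\CC}$ is a basis of $R_W$.
\end{lem}

\begin{proof}
By (F1), the element $w$ fixes the coset $gW_J$ exactly when $gX_J\subseteq\Fix(w)$ holds.
The number of such cosets depends only on the orbit of $\Fix(w)$.

Assume $\rk D\geq\rk C$.
Then $\dim\Fix(w)\leq\dim X_J$, so the inclusion forces $gX_J=\Fix(w)$ and $D=C$.
In that case the admissible elements $g$ form one left coset of $N_J$.
Thus $M$ is triangular with non-zero diagonal entries when the classes are ordered by rank.
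\end{proof}

\begin{lem}
\label{L:Gram}
We have
\[
\det G=\prod_{C\in\CC}\ [N_J:W_J]\prod_{i}\Big(1-\frac1{d_i(J)}\Big).\]
\end{lem}

\begin{proof}
The orbit of $X_J$ consists of $[W:N_J]$ flats.
By (F3), the proportion of elements of type $C$ in $W$ is therefore
\[
m_C=\frac1{|N_J|}\prod_i(d_i(J)-1)=\frac1{[N_J:W_J]}\prod_i\Big(1-\frac1{d_i(J)}\Big).
\]
Grouping the elements of $W$ by type, we obtain $G=M\,\mathrm{diag}(m_C)\,{}^tM$.
Lemma \ref{L:Marks} then gives $\det G=\prod_C[N_J:W_J]^2\,m_C$.
\end{proof}

\begin{lem}
\label{L:Tri}
We have $\det\Phi_W=\det G\cdot\prod_{C\in\CC}|C|$.
\end{lem}

\begin{proof}
Expanding each $\psi_K$, we get
\[
\Phi_W(f)=\sum_{C,D\in\CC}T_{C,D}\,\langle f,\varphi_D\rangle\,\varphi_C,
\qquad\text{with}\quad
T_{C,D}=\sum_{\substack{K\in C,\ L\in D\\ K\subseteq L}}(-1)^{|L\setminus K|}.
\]
The matrix of $\Phi_W$ in the basis $(\varphi_C)$ is thus $TG$.
If $\rk D\leq\rk C$, the inclusion $K\subseteq L$ forces $K=L$.
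Hence $T$ is triangular, with $T_{C,C}=|C|$.
\end{proof}

The next relation goes back to \cite{OS}; we include its short proof.

\begin{lem}
\label{L:Regions}
For $J\in C$, we have $r_J=|C|\,[N_J:W_J]$.
\end{lem}

\begin{proof}
We count the faces whose span belongs to the orbit of $X_J$.
Each of the $[W:N_J]$ flats of this orbit contributes $r_J$ faces.
On the other hand, by (F1), these faces are the $gF_K$ with $K\in C$, and there are $|C|\,[W:W_J]$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
Lemmas \ref{L:Gram}, \ref{L:Tri} and \ref{L:Regions} give $\det\Phi_W=\prod_C\pi_C$.
All the degrees $d_i(J)$ are at least $2$, so this number is positive.
Hence $\Phi_W$ is an automorphism of $R_W$, which has dimension $|\CC|$ by Lemma \ref{L:Marks}.
By Proposition \ref{P:Red}, its characteristic polynomial is $P_W$.
\end{proof}

\section{Braids of type $A$}

\subsection{The new eigenvalues}

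A flat of $\Sym n$ is obtained by equating the coordinates within each block of a set partition.
The classes are thus indexed by the partitions $\lambda$ of $n$.
If $\lambda$ has $l(\lambda)$ parts, the regions of the flat correspond to the $l(\lambda)!$ orderings of the blocks.
The degrees of $\Sym k$ are $2,\dots,k$, and $\prod_{d=2}^k(1-1/d)=1/k$.
So the class indexed by $\lambda$ contributes
\[
\pi_\lambda=\frac{l(\lambda)!}{\lambda_1\lambda_2\cdots\lambda_{l(\lambda)}} .
\]
By \cite{HNT}, or by Lemmas \ref{L:Comm} and \ref{L:Bracket} below, the quotient $Q_n=P_{\Sym n}/P_{\Sym{n-1}}$ is a polynomial.
Theorem \ref{T:Main} now yields assertion $(ii)$.

\begin{coro}
\label{C:A}
The polynomial $P_{\Sym n}$ has degree $p(n)$, and the product of its roots is $\prod_{\lambda\vdash n}\pi_\lambda$.
For $n\geq2$, the polynomial $Q_n$ has $p(n)-p(n-1)$ roots, all of them non-zero.
\end{coro}

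\begin{exam}
For $n=2,3,4,5,6$, the product of the roots of $P_{\Sym n}$ is $1$, $2$, $6$, $144$, $8640$.
That of the roots of $Q_n$ is $1$, $2$, $3$, $24$, $60$.
\end{exam}

The rest of this section proves the following statement.

\begin{thrm}
\label{T:Real}
For $n\geq3$, the polynomial $Q_n$ has at least $q(n)+q(n-1)$ real roots.
\end{thrm}

\subsection{A derivation and its adjoint}

Let $\Lambda=\bigoplus_n\Lambda_n$ be the algebra of real symmetric functions.
We use the notation $h_n$, $e_n$, $p_n$, $\omega$ and $\langle\cdot,\cdot\rangle$ of \cite[Chapter I]{Mac}, and a star denotes the adjoint for $\langle\cdot,\cdot\rangle$.
We also consider the non-degenerate symmetric form
\[
(f,g)=\langle f,\omega g\rangle .
\]
The \emph{signature} of a form is its number of positive squares minus its number of negative squares.
Since $\omega$ permutes the Schur functions by conjugation, the signature of $(\cdot,\cdot)$ on $\Lambda_n$ is $q(n)$.

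The Frobenius characteristic identifies $R_{\Sym n}$ with $\Lambda_n$.
Subsets of $S$ correspond to compositions $\alpha$ of $n$, and $\varphi_K$ becomes $h_\alpha$.
Summing $(-1)^{l(\alpha)-l(\beta)}h_\alpha$ over the refinements $\alpha$ of a composition $\beta$ gives $(-1)^{n-l(\beta)}e_\beta$.
Therefore
\[
\Phi_{\Sym n}(f)=\sum_{\beta}(-1)^{n-l(\beta)}\langle f,h_\beta\rangle\,e_\beta .
\]
We work with the conjugate endomorphism $\Psi=\omega\,\Phi_{\Sym n}\,\omega$, which is given on $\Lambda_n$ by
\begin{equation}
\label{E:Psi}
\Psi(f)=\sum_{\beta}(-1)^{n-l(\beta)}\,(f,h_\beta)\,h_\beta .
\end{equation}
This expression shows that $\Psi$ is self-adjoint for $(\cdot,\cdot)$.

\begin{defi}
We define two derivations $\partial$ and $\theta$ of $\Lambda$ by
\[
\partial p_1=1,\qquad \partial p_{k+1}=(k+1)p_k,\qquad \theta p_k=k\,p_{k+1}\qquad(k\geq1).
\]
We put $E=p_1-\theta$, where $p_1$ acts by multiplication.
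\end{defi}

The adjoint of multiplication by $p_k$ is $k\,\partial/\partial p_k$, so we have $\partial^*=p_1+\theta$.
From $\omega p_k=(-1)^{k-1}p_k$ we deduce $E=\omega\partial^*\omega$, that is,
\begin{equation}
\label{E:Adj}
(Ef,g)=(f,\partial g).
\end{equation}
The following lemma is a symmetric function version of the commutation relation of \cite{HNT}.

\begin{lem}
\label{L:Comm}
The endomorphisms $\partial$ and $\Psi$ commute.
\end{lem}

\begin{proof}
The identity $\sum_n h_nz^n=\exp\sum_k p_kz^k/k$ gives $\partial h_{n+1}=(n+1)h_n$.
In variables $y_i$, the derivation $\theta$ is $\sum_iy_i^2\,\partial/\partial y_i$, which gives $\theta e_n=p_1e_n-(n+1)e_{n+1}$.
For two alphabets $X$ and $Y$, put
\[
D=\sum_{n\geq0}(-1)^nh_n(X)e_n(Y),\qquad U=\sum_{n\geq0}(-1)^n(n+1)h_n(X)e_{n+1}(Y).
\]
We have $\partial_XD=-U$ and $\theta_YD=p_1(Y)D-U$.
It follows that
\[
\partial_X(D^{-1})=UD^{-2}=(p_1(Y)+\theta_Y)(D^{-1})=\partial_Y^*(D^{-1}).
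\]
Expanding $D^{-1}$ as a geometric series, we see that \eqref{E:Psi} reads $\Psi(f)=\langle D^{-1},f\rangle_Y$.
The last display therefore gives $\partial\Psi(f)=\langle D^{-1},\partial f\rangle_Y=\Psi(\partial f)$.
\end{proof}

\begin{lem}
\label{L:Bracket}
For $n\geq2$, all the eigenvalues of $\partial E$ on $\Lambda_n$ are real and negative.
Moreover, $\partial$ maps $\Lambda_{n+1}$ onto $\Lambda_n$ for all $n\geq0$.
\end{lem}

\begin{proof}
The derivation $\partial\theta-\theta\partial$ sends $p_k$ to $2k\,p_k$, so it acts on $\Lambda_n$ as $2n$.
Together with $\partial p_1=1$, this gives
\[
\partial E=E\partial+1-2n\qquad\text{on $\Lambda_n$.}
\]
A non-zero eigenvalue of $E\partial$ on $\Lambda_n$ is an eigenvalue of $\partial E$ on $\Lambda_{n-1}$.
As $\partial E(p_1)=\partial(p_1^2-p_2)=0$, the first assertion follows by induction on $n$.
It implies surjectivity for $n\geq2$.
The two remaining cases follow from $\partial p_1=1$ and $\partial p_2=2p_1$.
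\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Real}]
Let $n\geq3$, and let $Z$ be the kernel of $\partial$ in $\Lambda_n$.
By Lemmas \ref{L:Comm} and \ref{L:Bracket}, the space $Z$ is stable under $\Psi$, and the endomorphism induced on $\Lambda_n/Z$ is conjugate to $\Psi$ on $\Lambda_{n-1}$.
So $Q_n$ is the characteristic polynomial of $\Psi$ on $Z$.

By \eqref{E:Adj}, we have $(Ef,Eg)=(f,\partial Eg)$ for $f,g\in\Lambda_{n-1}$.
For $t\in[0,1]$, consider the symmetric form
\[
(1-t)(f,\partial Eg)-t\,(f,g)
\]
on $\Lambda_{n-1}$.
It is non-degenerate by Lemma \ref{L:Bracket}, so its signature does not depend on $t$.
Hence $(\cdot,\cdot)$ is non-degenerate on $E\Lambda_{n-1}$, with signature $-q(n-1)$.
By \eqref{E:Adj} again, $Z$ is the orthogonal of $E\Lambda_{n-1}$.
It is therefore non-degenerate, with signature $q(n)+q(n-1)$.

Finally, extend $(\cdot,\cdot)$ to a Hermitian form on the complexification of $Z$.
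As $\Psi$ is self-adjoint, its generalized eigenspaces for $a$ and $b$ are orthogonal unless $a=\bar b$.
The sum of those attached to non-real eigenvalues is thus non-degenerate.
It contains an isotropic subspace of half its dimension, given by the eigenvalues in the upper half-plane, so its signature is $0$.
The sum of the generalized eigenspaces for real eigenvalues then has signature $q(n)+q(n-1)$, and its dimension is at least this number.
\end{proof}

\section{The remaining types}

\subsection{Braids of type $B$}

A flat of $B_n$ is obtained by setting $k$ coordinates to zero and grouping the others into blocks, within which they agree up to prescribed signs.
The classes are indexed by the pairs $(k,\lambda)$ with $0\leq k\leq n$ and $\lambda\vdash n-k$.
The parabolic subgroup is $B_k\times\prod_i\Sym{\lambda_i}$, and the arrangement induced on the flat is of type $B_{l(\lambda)}$.
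Put
\[
c_k=\prod_{i=1}^k\Big(1-\frac1{2i}\Big)=4^{-k}\binom{2k}{k}.
\]

\begin{coro}
The polynomial $P_{B_n}$ has degree $p(0)+\dots+p(n)$, and the product of its roots is
\[
\prod_{k=0}^n\ \prod_{\lambda\vdash n-k}2^{l(\lambda)}\,c_k\,\pi_\lambda .
\]
\end{coro}

The main theorem of \cite{FF} implies that $P_{B_{n-1}}$ divides $P_{B_n}$.
Exactly $p(n)$ non-zero eigenvalues are therefore added in rank $n$.

\begin{exam}
For $n=2,3,4,5$, the added eigenvalues have product $3$, $20$, $1260$ and $1088640$, in agreement with the polynomials listed in \cite{FF}.
Since $p(4)=5$, the factor $(x-1)^3$ printed for rank $4$ in the 2015 preprint of that paper should be $x-1$.
\end{exam}

\subsection{Braids of type $D$}

Let $n\geq4$.
The flats of $D_n$ are described as in type $B$, with $k\neq1$.
There is one class for each pair $(k,\lambda)$, except when $k=0$ and all the parts of $\lambda$ are even.
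In that case the product of the prescribed signs is an invariant, and there are two classes, which we call \emph{split}.

\begin{coro}
Let $b(\lambda)$ be the number of parts of $\lambda$ larger than $1$.
Let $\epsilon(\lambda)$ be $2$ if all the parts of $\lambda$ are even, and $1$ otherwise.
The product of the roots of $P_{D_n}$ is
\[
\prod_{\lambda\vdash n}\bigg(2^{l(\lambda)-1}\Big(1+\frac{b(\lambda)}{l(\lambda)}\Big)\pi_\lambda\bigg)^{\epsilon(\lambda)}
\cdot\prod_{k=2}^n\ \prod_{\lambda\vdash n-k}2^{l(\lambda)}\,\frac{k-1}{k}\,c_{k-1}\,\pi_\lambda .
\]
\end{coro}

\begin{proof}
Write $l=l(\lambda)$ and $b=b(\lambda)$.
For $k\geq2$, the induced arrangement is of type $B_l$, and the degrees of $D_k$ are $2,4,\dots,2k-2$ and $k$.
For $k=0$, the induced arrangement is that of type $B_l$ with $l-b$ coordinate hyperplanes removed, one for each part equal to $1$.
Each chamber of type $B_l$ has exactly one coordinate wall, so the number of regions is $2^l(l-1)!\,\big(b+(l-b)/2\big)$.
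We conclude by Theorem \ref{T:Main}.
\end{proof}

For $n=4$ and $n=5$ this gives $360$ and $2016000$, as in the tables of \cite{FF}.
The split classes account for a factor of $P_{D_n}$ which can be identified.

\begin{thrm}
For $m\geq2$, the polynomial $P_{\Sym m}$ divides $P_{D_{2m}}$.
\end{thrm}

\begin{proof}
Put $n=2m$ and $W=D_n$, with generators $s_0',s_1,\dots,s_{n-1}$, where $s_i$ exchanges the coordinates $i$ and $i+1$.
Conjugation by the sign change of the first coordinate is an involution $\iota$ of $W$ which exchanges $s_0'$ and $s_1$ and fixes the other generators.
It acts isometrically on $R_W$ and commutes with $\Phi_W$.
It exchanges the two classes of each split pair and fixes all the other classes.
The subsets of $S$ whose class is split are the
\[
K(I)=\{s_1,s_3,\dots,s_{n-1}\}\cup\{s_{2i}\mid i\in I\},\qquad I\subseteq\{1,\dots,m-1\},
\]
and their images under $\iota$.

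We denote by $\varphi'_I$ and $\psi'_I$ the characters attached to $I$ in $\Sym m$, and define a linear map $\delta$ from $R_{\Sym m}$ to $R_W$ by
\[
\delta(\varphi'_I)=(1-\iota)\varphi_{K(I)} .
\]
By Lemma \ref{L:Marks}, this map is well defined and injective.
We claim that
\begin{equation}
\label{E:Iso}
\langle\delta f,\delta g\rangle=2\langle f,g\rangle .
\end{equation}

The function $\delta f$ vanishes on the elements whose type is not split.
The character $\varphi_{K(I)}$ counts the fixed vectors in the orbit of a generic vector of $X_{K(I)}$ with positive coordinates.
This orbit consists of the signed rearrangements with an even number of minus signs, and $\iota\varphi_{K(I)}$ corresponds to an odd number of minus signs.
Let $w\in\Sym n\subset W$ have cycle type $2\kappa$, with $\kappa\vdash m$.
A vector fixed by $w$ is constant on each cycle, so its number of minus signs is even, and one sign can be chosen freely on each cycle.
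This gives $(\delta f)(w)=2^{l(\kappa)}f(\kappa)$.

Let $a_j$ be the multiplicity of $j$ in $\kappa$, and put $z_\kappa=\prod_i\kappa_i\prod_ja_j!$.
The number of elements of $W$ having the type of $w$ is
\[
\frac{n!}{\prod_i(2\kappa_i)!\,\prod_ja_j!}\cdot2^{\,n-l(\kappa)-1}\cdot\prod_i(2\kappa_i-1)!\ =\ \frac{|W|}{4^{l(\kappa)}z_\kappa}.
\]
Here the three factors count the set partitions, the admissible signs, and the elements with a given fixed space.
Each $\kappa$ corresponds to two split types, so $\langle\delta f,\delta g\rangle=2\sum_\kappa f(\kappa)g(\kappa)/z_\kappa$, which is \eqref{E:Iso}.

The subsets containing $K(I)$ whose class is split are the $K(I')$ with $I'\supseteq I$.
Hence $(1-\iota)\psi_{K(I)}=\delta\psi'_I$.
Since $\iota\delta f=-\delta f$, relation \eqref{E:Iso} gives
\[
\langle\delta f,\psi_{K(I)}\rangle=\langle f,\psi'_I\rangle=-\langle\delta f,\psi_{\iota K(I)}\rangle .
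\]
As $\Phi_W(\delta f)$ is also negated by $\iota$, we obtain
\[
\Phi_W(\delta f)=\frac12\sum_{K\subseteq S}\langle\delta f,\psi_K\rangle\,(1-\iota)\varphi_K
=\sum_I\langle f,\psi'_I\rangle\,\delta\varphi'_I=\delta\,\Phi_{\Sym m}(f).
\]
Thus $\Phi_{\Sym m}$ is conjugate to the restriction of $\Phi_W$ to a stable subspace.
\end{proof}

\subsection{Dihedral and exceptional groups}

In type $I_2(m)$, the trivial subgroup contributes $2m$, each class of rank one contributes $1$, and the whole group contributes $(m-1)/(2m)$.
The product of the non-zero eigenvalues is $m-1$.
There are three of them for odd $m$, and four for even $m$.

For the exceptional groups, Theorem \ref{T:Main} and the lists of parabolic classes in \cite{GP} give the following degrees.
\[
\begin{array}{c|cccccc}
W&H_3&H_4&F_4&E_6&E_7&E_8\\
\hline
\deg P_W&6&10&12&17&32&41
\end{array}
\]
The numbers $r_J$ needed for the products can be read from the tables of \cite{OS}.

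\subsection{Dual braid monoids}

For completeness, we record the much simpler situation for the dual braid monoid \cite{Bes}; type $A$ is treated in \cite{BD}.
The simple elements form the lattice $[1,c]$ of noncrossing partitions below a Coxeter element $c$.
A pair $(u,v)$ is normal exactly when $u^{-1}c\wedge v=1$.
Let $\Adj^*_W$ be the corresponding matrix.

For an irreducible group with degrees $d_i$ and Coxeter number $h$, put $\Cat^+=\prod_i(h+d_i-2)/d_i$, and extend this multiplicatively to reducible groups.
For $w\in[1,c]$, let $W_w$ be the pointwise stabilizer of $\Fix(w)$.
The M\"obius function of $[1,c]$ is known to satisfy $|\mu(1,w)|=\Cat^+(W_w)$; see \cite{Arm}.

\begin{prop}
We have $|\det\Adj^*_W|=\prod_{w\in[1,c]}\Cat^+(W_w)$.
In particular, no eigenvalue of $\Adj^*_W$ is zero.
\end{prop}

\begin{proof}
We use the factorization of H.~Wilf \cite{Wil}.
The map $u\mapsto u^{-1}c$ permutes $[1,c]$.
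Up to the order of the rows, the entry of index $(u,v)$ is thus the indicator of $u\wedge v=1$, which equals $\sum_{w\leq u,\,w\leq v}\mu(1,w)$.
The matrix is then ${}^t\zeta\,\mathrm{diag}(\mu(1,w))\,\zeta$, where $\zeta$ is the unitriangular matrix of the order relation.
\end{proof}

\end{document}
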